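\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ri}{\mathcal{R}}
\newcommand{\rin}{\mathcal{R}^{\infty}}
\newcommand{\ux}{\mathcal{X}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sd}{\mathrm{sd}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Approximate Rips Filtrations from Bounding Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Rips filtration of a large point cloud has too many simplices to be built
in full. For $n$ points in $\R^d$, Choudhary, Kerber and Raghvendra gave a
constant-factor approximation of the $L_\infty$-Rips filtration, and an
$O(d^{0.25})$-approximation of the Euclidean one, with a $k$-skeleton of size
$n2^{O(d\log k)}$. We give a short proof of this theorem, with the factors $2$
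and $2d^{0.25}$, and we recover their running time without random shifts.
The proof views the $0$-simplices of the approximation as bounding boxes of
subsets of the input.
\end{abstract}

\section{Introduction}
\label{section:intro}

\emph{Persistent homology}~\cite{eh} describes the shape of a data set by
recording, in a \emph{barcode}, the scales at which its holes appear and
disappear. For a point cloud, these holes are usually measured in the
\emph{Rips filtration}, in which a subset becomes a simplex as soon as the
scale reaches its diameter. Every subset does so eventually. Hence, $n$ points
generate $\Theta(n^{k+1})$ simplices of dimension $k$, and one looks for
smaller complexes with almost the same barcode.

Sheehy~\cite{sheehy} obtained $(1+\varepsilon)$-approximations of size linear
in $n$; see~\cite{mccabe} for a recent account of the work that followed. In
$\R^d$, his size bound is exponential in the product $dk$. Choudhary, Kerber
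and Raghvendra lowered it to $n2^{O(d\log k)}$, at first with an approximation
factor of $O(d)$~\cite{ckr16}. In~\cite{ckr17}, they used shifted integer
lattices to reach the factor $3\sqrt2$ in the $L_\infty$-norm and
$3\sqrt2\,d^{0.25}$ in the Euclidean norm. The journal version~\cite{ckr21}
replaces $3\sqrt2$ by $2$ for a somewhat larger complex, and adds a cubical
variant that we do not discuss. Both versions study the maps between cubical
faces by induction on the dimension. They then obtain interleaving chain maps
from acyclic carriers, and need further carriers to show that the resulting
diagrams commute.

\subparagraph*{Contributions}
We give a simpler proof of the main result of~\cite{ckr17}, with the factors
of~\cite{ckr21}. For \emph{every} choice of shifts, we show that the simplicial
tower of~\cite{ckr17} is a $2$-approximation of the $L_\infty$-Rips filtration
(Theorem~\ref{theorem:linf}) and, after rescaling, a $2d^{0.25}$-approximation
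of the Euclidean one (Theorem~\ref{theorem:euclid}). Its $k$-skeleton has size
at most
\[
n+4n(10k+15)^d,
\]
which is $n2^{O(d\log k)}$ for $k\ge2$ (Theorem~\ref{theorem:size}). We also
reprove the output-sensitive bound on the running time
(Theorem~\ref{theorem:time}).

The new ingredient is to compare the tower with a filtration $(K_s)$ on the
input points themselves: a subset belongs to $K_s$ if its bounding box in the
$s$-th grid is at most two cells wide. This filtration is never computed, but
it settles both halves of the theorem.

\begin{itemize}
\item The complexes $K_s$ are nested between Rips complexes, and passing from
a subset to its bounding box identifies their persistence module with that of
the tower. So the interleaving consists of inclusions, and there is a single
commutative square to check. Replacing a complex by the closed sets of a Galois
connection is a classical device~\cite{quillen,bjoerner}; it has been applied
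to nerves and Dowker complexes by Ayzenberg~\cite{ayzenberg} and
Yoon~\cite{yoon}.

\item A simplex can be new in the tower only if it comes from a new simplex of
$K_s$. The latter has a diameter comparable to the current scale, so we can
charge it to a nearby point of a greedy permutation~\cite{gonzalez}. Charging
to such points is familiar from sparse filtrations~\cite{sheehy,cjs}. We do not
have to follow any face through the scales.
\end{itemize}

The tower itself, the scale balancing in Section~\ref{subsection:balancing},
and the idea that shifts shorten the lifetime of simplices are due
to~\cite{ckr17}. We do not rely on any lemma of~\cite{ckr17,ckr21}.

\subparagraph*{Outline}
Section~\ref{section:background} fixes the topological notions, and
Section~\ref{section:grids} introduces bounding boxes. We define the tower and
prove the approximation guarantee in Section~\ref{section:scheme}. Its size and
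its computation are the subject of Section~\ref{section:size}.
Section~\ref{section:conclusion} contains closing remarks.

\section{Background}
\label{section:background}

We refer to~\cite{eh,munkres} for simplicial homology, which we take over a
fixed field and denote by $H$. Throughout, $P\subset\R^d$ is a set of $n\ge2$
points. Distances and diameters refer to the $L_\infty$-norm unless we say
otherwise.

\subparagraph*{Simplicial complexes and flags}
The \emph{Rips complex} $\rin_\alpha$ consists of the non-empty subsets of $P$
of diameter at most $\alpha$, and $\ri_\alpha$ is its Euclidean counterpart.

A \emph{flag} in a finite partially ordered set $A$ is a non-empty totally
ordered subset. The flags form a simplicial complex $\sd(A)$, and an
order-preserving map $A\to A'$ induces a simplicial map $\sd(A)\to\sd(A')$.
If $K$ is a simplicial complex, ordered by inclusion, then $\sd(K)$ is its
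barycentric subdivision. In particular, there is an isomorphism
$H(\sd(K))\cong H(K)$ that commutes with inclusions of complexes. We include a
proof of the following standard fact~\cite[\S1.3]{quillen}.

\begin{lemma}
\label{lemma:order}
Let $f,h:A\to A'$ be order-preserving, with $f(x)\le h(x)$ for all $x$. Then
$f$ and $h$ induce the same map $H(\sd(A))\to H(\sd(A'))$.
\end{lemma}

\begin{proof}
Let $x$ be maximal with $f(x)\ne h(x)$, and obtain $f'$ from $f$ by raising the
value at $x$ to $h(x)$. We have $f(y)\le f(x)$ for $y<x$, and
$h(x)\le h(z)=f(z)$ for $z>x$. So $f'$ preserves the order, and
$f(\tau)\cup f'(\tau)$ is a flag for each flag $\tau$. Thus $f$ and $f'$ are
contiguous and agree in homology~\cite[\S12]{munkres}. Repeat until $h$ is
reached.
\end{proof}

\subparagraph*{Towers and interleavings}
A \emph{tower} is a sequence of simplicial complexes at increasing scales, with
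a simplicial map from each complex to the next. A simplex is \emph{included} at
a scale if it is not the image of a simplex of the preceding scale. Note that
any other simplex is the image of one of the same dimension. The \emph{size} of
the $k$-skeleton is the total number of included simplices of dimension at most
$k$. Our tower consists of $n$ isolated points at all sufficiently small
scales, and these count as $n$ inclusions.

We regard a tower as constant from one of its scales up to the next. Its
homology is then a \emph{persistence module} $(V_\alpha)_{\alpha>0}$, that is,
a family of vector spaces with compatible maps $V_\alpha\to V_{\alpha'}$ for
$\alpha\le\alpha'$. Two modules are \emph{strongly $c$-interleaved} if there are
maps $V_\alpha\to W_{c\alpha}$ and $W_\alpha\to V_{c\alpha}$ that commute with
the maps of the modules and compose to them. We then call them
\emph{$c$-approximations} of each other: on a logarithmic scale, their barcodes
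have bottleneck distance at most $\log c$~\cite{chazal}. For example, if two
filtrations satisfy $L_{\alpha/c}\subseteq K_\alpha\subseteq L_{c\alpha}$ for all
$\alpha>0$, then the inclusions induce a strong $c$-interleaving.

\section{Grids and boxes}
\label{section:grids}

Fix $\lambda>0$ and set $\alpha_s:=\lambda2^s$ for $s\in\Z$. For each $s$, let
the \emph{grid} $G_s$ be a translate of the partition of $\R^d$ into the
half-open \emph{cells} $\alpha_s(z+[0,1)^d)$, $z\in\Z^d$. We only require that
each cell of $G_{s+1}$ is a union of cells of $G_s$. Given $G_s$, this leaves
$2^d$ choices for $G_{s+1}$, because consecutive grid intervals can be paired in
two ways in each direction. Any choices will do until
Section~\ref{subsection:computing}; for instance, no grid needs to be
translated at all.

An \emph{$s$-box} is a product of $d$ bounded intervals that is a non-empty
union of cells of $G_s$. It is \emph{small} if it is at most two cells wide in
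each direction. For a non-empty bounded set $A\subset\R^d$, the \emph{bounding
box} $[A]_s$ is the smallest $s$-box that contains $A$. In each direction, it
extends from the first to the last grid interval met by the projection of $A$.
Clearly, $A\subseteq A'$ implies $[A]_s\subseteq[A']_s$.

\begin{lemma}
\label{lemma:boxes}
Let $A\subset\R^d$ be finite and non-empty.
\begin{enumerate}
\item[(a)] $[\,[A]_s]_{s+1}=[A]_{s+1}$.
\item[(b)] If $\diam(A)\le\alpha_s$, then $[A]_s$ is small. If $[A]_s$ is small,
then $\diam(A)<2\alpha_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $(s+1)$-box is an $s$-box, so it contains $A$ if and only if it contains
$[A]_s$. This gives~(a). For~(b), numbers that differ by at most $\alpha_s$ lie
in equal or consecutive grid intervals, and such numbers in turn differ by less
than $2\alpha_s$.
\end{proof}

\section{Approximation scheme}
\label{section:scheme}

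Consider the simplicial complex
\[
K_s:=\{\sigma\subseteq P\mid \sigma\ne\emptyset\text{ and }[\sigma]_s\text{ is small}\}.
\]
By Lemma~\ref{lemma:boxes}(b),
\begin{equation}
\label{eq:sandwich}
\rin_{\alpha_s}\subseteq K_s\subseteq\rin_{\alpha_{s+1}}\subseteq K_{s+1}.
\end{equation}

\subparagraph*{Approximation complex}
We call the boxes $[\sigma]_s$ with $\sigma\in K_s$ \emph{active}. Let $A_s$ be
the set of these boxes, ordered by inclusion. The approximation complex at
scale $\alpha_s$ is
\[
\ux_s:=\sd(A_s).
\]
If $B=[\sigma]_s$ is active, then $\sigma\subseteq B\cap P\subseteq B$, and
therefore
\begin{equation}
\label{eq:section}
[B\cap P]_s=B\qquad\text{and}\qquad B\cap P\in K_s.
\end{equation}
To connect the scales, set $g_s(B):=[B]_{s+1}$. Lemma~\ref{lemma:boxes}(a) says
that
\begin{equation}
\label{eq:square}
g_s([\sigma]_s)=[\sigma]_{s+1}\qquad\text{for all }\sigma\in K_s.
\end{equation}
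Since $K_s\subseteq K_{s+1}$, we see that $g_s$ is an order-preserving map
$A_s\to A_{s+1}$. The induced simplicial maps $g_s:\ux_s\to\ux_{s+1}$ complete
the definition of the tower.\footnote{To recover the description
in~\cite{ckr17}, replace each cell by its center. Small boxes become the faces
of the cubical complex of a shifted lattice, active boxes become the active
faces, and $\ux_s$ becomes the barycentric span of the active vertices.}

\subsection{Interleaving}

\begin{lemma}
\label{lemma:iso}
The tower $(\ux_s)_{s\in\Z}$ and the filtration $(K_s)_{s\in\Z}$ have isomorphic
persistence modules.
\end{lemma}

\begin{proof}
Consider the order-preserving maps
\[
\beta_s:K_s\to A_s,\quad\sigma\mapsto[\sigma]_s,
\qquad\qquad
\gamma_s:A_s\to K_s,\quad B\mapsto B\cap P.
\]
By~\eqref{eq:section}, $\beta_s\circ\gamma_s$ is the identity. Also,
$\sigma\subseteq\gamma_s(\beta_s(\sigma))$ for every $\sigma\in K_s$, so
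$\gamma_s\circ\beta_s$ induces the identity in homology by
Lemma~\ref{lemma:order}. Hence $\beta_s$ induces an isomorphism
$H(K_s)\cong H(\sd(K_s))\to H(\ux_s)$. By~\eqref{eq:square},
$g_s\circ\beta_s=\beta_{s+1}$ on $K_s$, so these isomorphisms commute with the
maps of the two modules.
\end{proof}

\begin{theorem}
\label{theorem:linf}
The tower with $\ux_s$ at scale $\alpha_s$ is a $2$-approximation of the
$L_\infty$-Rips filtration.
\end{theorem}

\begin{proof}
Write $K(\alpha):=K_s$ for $\alpha_s\le\alpha<\alpha_{s+1}$.
From~\eqref{eq:sandwich}, we get
$\rin_{\alpha/2}\subseteq K(\alpha)\subseteq\rin_{2\alpha}$ for all $\alpha>0$.
Now apply Lemma~\ref{lemma:iso}.
\end{proof}

\subsection{Scale balancing}
\label{subsection:balancing}

As in~\cite{ckr17}, we spread the loss caused by the change of norm evenly over
the two directions of the interleaving.

\begin{theorem}
\label{theorem:euclid}
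The tower with $\ux_s$ at scale $d^{0.25}\alpha_s$ is a
$2d^{0.25}$-approximation of the Euclidean Rips filtration.
\end{theorem}

\begin{proof}
Let $c:=d^{0.25}$. Since $\|x\|_\infty\le\|x\|_2\le c^2\|x\|_\infty$, we have
\[
\ri_{\alpha/(2c)}\subseteq\rin_{\alpha/(2c)}\subseteq K(\alpha/c)
\subseteq\rin_{2\alpha/c}\subseteq\ri_{2c\alpha}.
\]
By Lemma~\ref{lemma:iso}, the rescaled tower has the persistence module of
$(K(\alpha/c))_{\alpha>0}$.
\end{proof}

\section{Size and computation}
\label{section:size}

\subsection{Size of the tower}

If $2\alpha_s$ is at most the smallest distance in $P$, then $K_s$ and $\ux_s$
consist of $n$ isolated points. All further inclusions are constrained as
follows.

\begin{lemma}
\label{lemma:new}
If the flag $B_0\subset\dots\subset B_\ell$ is included at scale $\alpha_s$,
then $\alpha_s/2<\diam(B_\ell\cap P)<2\alpha_s$.
\end{lemma}

\begin{proof}
The upper bound holds because $B_\ell$ is small. If the lower bound fails, then
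the nested sets $\sigma_j:=B_j\cap P$ all belong to $K_{s-1}$. So the boxes
$[\sigma_j]_{s-1}$ form a simplex of $\ux_{s-1}$. By~\eqref{eq:square}
and~\eqref{eq:section}, $g_{s-1}$ maps them to the boxes $[\sigma_j]_s=B_j$, and
the flag is not included.\footnote{This lemma takes the place of the claim
in~\cite{ckr17} that an included flag contains an included face, which can
fail. Take untranslated grids with $\lambda=1$, and one point in each of the
unit cells with lower left corners $(1,1)$, $(2,2)$ and $(3,0)$. The flag
$[2,4)\times[0,2)\subset[0,4)^2$ is included in $\ux_1$, although both boxes
have a preimage in $\ux_0$.}
\end{proof}

Order $P$ as a \emph{greedy permutation} $p_1,\dots,p_n$: the point $p_1$ is
arbitrary, and each later $p_i$ is a point of $P$ farthest from
$\{p_1,\dots,p_{i-1}\}$. Let $r_i$ be its distance to this set, and let
$r_1:=\infty$.

\begin{lemma}
\label{lemma:greedy}
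If $\sigma\subseteq P$ has diameter $\delta>0$, then some $p_i$ at distance less
than $\delta/2$ from $\sigma$ satisfies $\delta/2\le r_i<2\delta$.
\end{lemma}

\begin{proof}
Let $Q$ be the longest prefix of the permutation in which all $r_i$ are at
least $\delta/2$. Every point of $P$ is at distance less than $\delta/2$ from
$Q$, since otherwise the next point of the permutation would extend the prefix.
Choose $x,y\in\sigma$ at distance $\delta$, and $x',y'\in Q$ at distance less
than $\delta/2$ from $x$ and $y$, respectively. Then
$0<\|x'-y'\|_\infty<2\delta$, and we take $p_i$ to be the later of $x'$ and $y'$.
\end{proof}

\begin{theorem}
\label{theorem:size}
For every $k\ge0$, the size of the $k$-skeleton of the tower is at most
$n+4n(10k+15)^d$.
\end{theorem}

\begin{proof}
Leave aside the $n$ initial points. Let $B_0\subset\dots\subset B_\ell$, with
$\ell\le k$, be included at scale $\alpha_s$. By Lemmas~\ref{lemma:new}
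and~\ref{lemma:greedy}, there is a point $p_i$ at distance less than $\alpha_s$
from $B_\ell$ with
\[
\alpha_s/4<r_i<4\alpha_s.
\]
We charge the flag to $p_i$. For a given $p_i$, these inequalities hold for at
most four values of $s$. It remains to bound the number of flags charged to
$p_i$ at one scale by $(10k+15)^d$.

As $B_\ell$ is small, it lies in the block of $5\times\dots\times5$ cells
centered at the cell of $p_i$. Repeat $B_\ell$ until the flag has $k+1$ terms,
and let $I_0\subseteq\dots\subseteq I_k$ be their sides in one coordinate
direction. Each $I_j$ consists of one or two of five fixed grid intervals. To
describe this sequence, we name a grid interval $J\subseteq I_0$ and, unless all
$I_j$ equal $J$, the neighbor of $J$ that is added and the first index at which
it is present. So there are at most $5(1+2(k+1))=10k+15$ sequences in each of
the $d$ directions, and together they determine the flag.
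\end{proof}

\subsection{Computing the tower}
\label{subsection:computing}

Fix $k$, let $M$ be the size of the $k$-skeleton, and let $\Delta$ be the
\emph{spread} of $P$, its largest distance divided by its smallest. We adopt the
conventions of~\cite{ckr17}. The output lists, scale by scale, the contractions
of $0$-simplices and the inclusions of simplices, which is the input format of
persistence algorithms for towers~\cite{dfw,ks}. Point location in a grid and
dictionary operations have unit cost, and space is measured in stored simplices.

We simply rebuild the $k$-skeleton at every scale, and choose the grids so that
few simplices survive for long. Let $a_s$ be the number of simplices of $\ux_s$
with dimension between $1$ and $k$, and let $m_s$ be the number of those that
are included at scale $\alpha_s$. Let $c_s$ count how many of the $a_s$
simplices are mapped to $0$-simplices by $g_s$. Then
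\begin{equation}
\label{eq:recurrence}
a_{s+1}\le a_s-c_s+m_{s+1}.
\end{equation}

\begin{lemma}
\label{lemma:collapse}
Given $G_s$, the average of $c_s$ over the $2^d$ choices of $G_{s+1}$ is at
least $2^{-d}a_s$.
\end{lemma}

\begin{proof}
The largest box of a flag is small, so it lies in a single cell of at least one
of the $2^d$ grids. For this choice, $g_s$ maps every box of the flag to that
cell.
\end{proof}

\subparagraph*{Algorithm description}
Compute the largest distance $D$ from some fixed point of $P$ to the others, so
that $D\le\diam(P)\le2D$. Start from a grid of side length $D$, and halve the
side length until no two points lie in equal or touching cells. Call this grid
$G_0$, and output the $n$ isolated points of $\ux_0$. Let $T$ be minimal with
$\alpha_T\ge2D$. For $s\ge T$, the complex $K_s$ is a full simplex, so the
barcode does not change after $\alpha_T$, and Lemma~\ref{lemma:new} rules out
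later inclusions. For $s=0,\dots,T-1$, do the following.
\begin{enumerate}
\item Try all $2^d$ choices of $G_{s+1}$, and keep one that maximizes $c_s$.
\item Locate $P$ in $G_{s+1}$. Every occupied cell lies in $3^d$ small boxes.
Such a box $B$ is active if and only if $[B\cap P]_{s+1}=B$, which we test by
looking up its at most $2^d$ cells. Generate the flags of at most $k+1$ active
boxes by repeatedly appending a larger active box, for which there are at most
$3^d$ candidates.
\item Apply $g_s$ to the $k$-skeleton of $\ux_s$. Contract $0$-simplices with
the same image. Then include, by increasing dimension, the flags from step~2
that did not occur as an image.
\end{enumerate}

\begin{theorem}
\label{theorem:time}
The algorithm computes the $k$-skeleton in
$n2^{O(d)}\log(2\Delta)+2^{O(d)}M$ time and $O(M)$ space. If step~1 is replaced
by a uniformly random choice, the time bound holds in expectation.
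\end{theorem}

\begin{proof}
The halving stops at the latest when the side length is at most half of the
smallest distance in $P$. Hence, the number of halvings and $T$ are both
$O(\log(2\Delta))$. A halving costs $n2^{O(d)}$. Since there are at most $3^dn$
active boxes at any scale, iteration $s$ costs $2^{O(d)}(n+a_s+a_{s+1})$. By
Lemma~\ref{lemma:collapse} and~\eqref{eq:recurrence},
\[
a_{s+1}\le(1-2^{-d})a_s+m_{s+1}.
\]
Summing over $0\le s<T$ and using $a_0=0$ gives $\sum_{s=0}^{T}a_s\le2^dM$,
which proves the time bound. For random choices, both inequalities hold after
taking expectations on both sides.

Besides the $n\le M$ points, we store two consecutive $k$-skeleta. Each has at
most $M$ simplices, because every simplex descends from an included one of the
same dimension. Every contraction removes a $0$-simplex that was included
earlier. So the output has length $O(M)$ too, if we omit the scales at which
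nothing happens.
\end{proof}

\section{Conclusion}
\label{section:conclusion}

Up to homology, the tower of~\cite{ckr17} is a filtration on the input points
that alternates with Rips complexes. This observation yields the approximation
guarantee directly, and it reduces the size bound to a property of greedy
permutations. The shifts of the grids matter only for the running time.

The maximum norm enters through the fact that a set and its bounding box have
nearly the same diameter. It would be interesting to find a family of shapes
that plays the same role for the Euclidean norm, has equally few flags, and
leads to a factor below $d^{0.25}$.

\end{document}
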